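\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cond}{{\bf (C0)}}
\newcommand{\CondTwo}{{\bf (C1)}}
\newcommand{\X}{{\bf X}}
\newcommand{\W}{{\bf W}}
\newcommand{\A}{{\bf A}}
\newcommand{\G}{{\bf G}}
\newcommand{\HH}{{\bf H}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Pb}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title[A short proof of the local semicircle law]{A short proof of the local semicircle law\\ under moment conditions}
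\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random matrices, local semicircle law, Stieltjes transform, exchangeable pairs}

\begin{abstract}
Let $\X$ be a real symmetric $n\times n$ matrix whose entries on and above the diagonal are i.i.d., centred, of unit variance, and have a finite moment of order $4+\delta$. G\"otze, Naumov and Tikhomirov proved that the Stieltjes transform of the spectral distribution of $n^{-1/2}\X$ is within $Cp^2/(nv)$ in $L^p$ of that of the semicircle law, down to distances $v$ of order $1/n$ from the real axis. We give a short proof of this theorem, based on resampling one row of the matrix. The only probabilistic results we quote are the standard moment inequalities for linear and quadratic forms. The proof also gives $p$ in place of $p^2$, and it controls the real part of the Stieltjes transform outside the spectrum.
\end{abstract}

\maketitle

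\section{Introduction and main result}

Let $\X=[X_{jk}]_{j,k=1}^n$ be a real symmetric matrix whose entries $X_{jk}$, $j\le k$, are independent, centred and of unit variance, and let $\W:=n^{-1/2}\X$. For $z=u+iv$ with $v>0$ put
$$
m_n(z):=\frac1n\Tr(\W-z)^{-1},\qquad
s(z):=\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-\lambda^2}}{\lambda-z}\,d\lambda .
$$
The function $s$ solves $1+zs+s^2=0$ and has positive imaginary part. Wigner's theorem \cite{Wigner} amounts to the convergence $m_n(z)\to s(z)$ for fixed $z$. A \emph{local semicircle law} estimates $m_n-s$ when $v$ is allowed to approach the eigenvalue spacing $1/n$.

The first laws on such scales are due to Erd\H os, Schlein and Yau \cite{ESY}. Erd\H os, Yau and Yin \cite{EYY} obtained the error $(nv)^{-1}$ up to logarithmic factors, and Cacciapuoti, Maltsev and Schlein \cite{CMS} removed these factors for sub-Gaussian entries. G\"otze, Naumov and Tikhomirov \cite{GNT} then did so for i.i.d.\ entries with $4+\delta$ moments. With $\kappa:=\delta/(2(4+\delta))$, their main result \cite[Theorem~1.1]{GNT} states that for any $V,u_0>0$ there are positive constants $A_0,A_1,C$ such that
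\begin{align}
\E|m_n(z)-s(z)|^p&\le\Big(\frac{Cp^2}{nv}\Big)^p &&\text{if }|u|\le 2+v,\label{eq:GNT1}\\
\E|\imag m_n(z)-\imag s(z)|^p&\le\Big(\frac{Cp^2}{nv}\Big)^p &&\text{if }|u|\le u_0,\label{eq:GNT2}
\end{align}
whenever $A_0n^{-1}\le v\le V$ and $1\le p\le A_1(nv)^\kappa$.

The same authors and Timushev \cite{GNTT} replaced $p^2$ by $p$ for $p\le A_1\log n$ and $v\ge A_0n^{-1}\log n$, quoting the central estimate of \cite{GNT}. The paper \cite{GNT4} treats $\delta=0$, with logarithmic losses. Streamlined proofs of local laws can be found in \cite{BGK,HKR}, but they assume that all moments are finite and lose a factor $n^{\epsilon}$, so they do not give \eqref{eq:GNT1} and \eqref{eq:GNT2}. The purpose of this note is to prove these two bounds, in their full range, by a short and self-contained argument.

\subsection{Main result}
The conditions $\Cond$ mean that the $X_{jk}$, $1\le j\le k\le n$, are i.i.d.\ and that
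$$
\E X_{11}=0,\qquad \E X_{11}^2=1,\qquad \mu:=\E|X_{11}|^{4+\delta}<\infty
$$
for some $\delta>0$. We set
$$
\alpha:=\frac2{4+\delta},\qquad\text{so that}\qquad \kappa=\frac{1-2\alpha}2\in\Big(0,\frac12\Big).
$$

\begin{theorem}\label{th:main}
Let $\Cond$ hold and let $u_0>0$. There are positive constants $A_1$ and $C$, depending only on $\delta$, $\mu$ and $u_0$, such that
$$
\E|m_n(z)-s(z)|^p\le\Big(\frac{Cp}{nv}\Big)^p
$$
for all $|u|\le u_0$, $v>0$ and $1\le p\le A_1(nv)^\kappa$.
\end{theorem}

\begin{remark}
1. The theorem contains \eqref{eq:GNT2}, and with $u_0=2+V$ it contains \eqref{eq:GNT1}. The lower bound $v\ge A_0n^{-1}$, with $A_0=A_1^{-1/\kappa}$, is implied by the condition on $p$.

\noindent 2. In the region $|u|>2+v$ the corresponding theorems of \cite{CMS,GNT,GNTT,GNT4} bound only the imaginary part of $m_n-s$. Here the real part is bounded as well.

\noindent 3. We do not treat the case $\delta=0$, nor the finer estimate of the imaginary part outside the spectrum given in \cite[Theorem~1.2]{GNT}.
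\end{remark}

\subsection{Sketch of the proof}
We keep the general plan of \cite{GNT}: truncate the entries, bound the moments of the diagonal entries of the resolvent $\RR$, and use this to estimate $T_n:=1+zm_n+m_n^2$. The bound on $\RR_{jj}$ uses the multiplicative descent in $v$ from \cite{CMS}. The Stein-type treatment of $\E|T_n|^p$ goes back to G\"otze and Tikhomirov \cite{GT}, and related recursive moment estimates appear in \cite{LS,HKR,BMP}. The savings come from the following four points.

\smallskip
\noindent\emph{The estimate of $T_n$} (Section~\ref{sec:general}). We compare $\W$ with a copy in which the last row and column are resampled, as in Stein's method of exchangeable pairs (see \cite{Chatterjee} for its use in concentration). The differences of the resolvent entry and of the trace then factor exactly. A single quantity, essentially $|z+2m_n|$, controls both the fluctuation of the row and its influence on $T_n$, and this quantity is in turn bounded through $T_n$. This replaces the term-by-term estimates of \cite[Section~3]{GNT}. No estimate of $1/|z+m_n|$ is needed, and neither is the second descent, for $\imag\RR_{jj}$, which occupies \cite[Section~5]{GNT}.

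\smallskip
\noindent\emph{The descent} (Section~\ref{sec:diagonal}). A polynomial identity expresses $\RR_{jj}$ through small quantities, so that $s(z)$ and the stability of its equation play no role in this step. The off-diagonal entries need no induction of their own: a crude bound of order $\log(1/v)$ is enough.

\smallskip
\noindent\emph{From $T_n$ to $m_n-s$} (Section~\ref{sec:main}). The bound for the imaginary part, due to \cite[Proposition~2.2]{CMS}, is read off from the factorization of $T_n$. The real part then follows from analyticity.

\smallskip
\noindent\emph{The truncation} (Appendix~\ref{app:trunc}). We change a bounded expected number of entries in a way that preserves the mean and the variance exactly. No centring or rescaling is required afterwards.

\subsection{Notations}
We write $\|\xi\|_p:=(\E|\xi|^p)^{1/p}$. The Euclidean norm of a vector $x$ is $|x|$. For a matrix $\A$, its $k$-th row is $\A_k$ and its Hilbert--Schmidt norm is $\|\A\|_{\HS}$. A prime denotes the derivative in $z$. The letter $C$ stands for positive constants that depend only on $\delta$, $\mu$ and $u_0$; in particular they do not depend on $A_1$. The words ``by symmetry'' refer to the invariance of the law of a matrix under simultaneous permutations of its rows and columns.

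\section{Proof of the main result}\label{sec:main}

For $1\le N\le n$ let $\W_N$ be the upper left $N\times N$ corner of $\W$. Values $N<n$ will be needed only in Section~\ref{sec:diagonal}. Let $x\in\R^{N-1}$ be the last column of $\W_N$ without its diagonal entry, and put
\begin{gather*}
\RR:=(\W_N-z)^{-1},\qquad \G:=(\W_{N-1}-z)^{-1},\qquad m:=\frac1N\Tr\RR,\qquad g:=\frac1n\Tr\G,\\
Q(\A):=x^{T}\A x-\frac1n\Tr\A,\qquad \ve:=Q(\G)-\W_{NN},\qquad f:=z+g+\ve .
\end{gather*}
The Schur complement formula (Lemma~\ref{lem:schur}) gives
\begin{equation}\label{eq:schur}
\RR_{NN}=-\frac1f,\qquad \Tr\RR-\Tr\G=f'\RR_{NN},\qquad
|f'\RR_{NN}|\le\frac{\imag\RR_{NN}}{v|\RR_{NN}|}\le\frac1v .
\end{equation}
Define
$$
Z_j:=1+(z+m)\RR_{jj},\qquad T:=\frac1N\sum_{j=1}^NZ_j=1+zm+m^2 .
$$
Since $1=-f\RR_{NN}$, we have
\begin{equation}\label{eq:Z}
Z_N=(m-g-\ve)\RR_{NN}.
\end{equation}
For $N=n$ we have $m=m_n$ and $T=T_n$. Finally, let
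$$
\Lambda_n:=m_n-s,\qquad b:=z+2s,\qquad\text{so that}\qquad b^2=z^2-4 .
$$

The conditions $\CondTwo$ mean that the $X_{jk}$, $j\le k$, are i.i.d.\ with mean zero and unit variance, and that
$$
|X_{11}|\le Dn^\alpha,\qquad \E|X_{11}|^{4+\delta}\le D,
$$
where $D\ge1$ depends only on $\delta$ and $\mu$. The law of $X_{11}$ may depend on $n$. The following general bound is proved in the next section. An estimate of the same form, for $p\le A_1\log n$ and $v\ge A_0n^{-1}\log^2n$, appears in \cite[Section~2]{GNT4}.

\begin{theorem}\label{th:general}
Let $\CondTwo$ hold. There is $A_1>0$, depending only on $\delta$, $\mu$ and $u_0$, such that
$$
\|T_n\|_p\le C\Big(\frac{p|b|}{nv}+\frac{p^2}{(nv)^2}\Big)
$$
for all $|u|\le u_0+v$ and $1\le p\le A_1(nv)^\kappa$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:trunc} we may assume $\CondTwo$. Subtracting $1+zs+s^2=0$ from the definition of $T_n$ gives
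$$
T_n=\Lambda_n(\Lambda_n+b).
$$
Both factors have modulus at least $|\imag\Lambda_n|$, because $\imag(\Lambda_n+b)=\imag m_n+\imag s+v$. One of them has modulus at least $|b|/2$. Hence
$$
|\imag\Lambda_n|\le\min\big(2|T_n|/|b|,\ |T_n|^{1/2}\big).
$$
We use the first bound if $|b|\ge p/(nv)$ and the second one otherwise. In both cases Theorem~\ref{th:general} yields
\begin{equation}\label{eq:imag}
\|\imag\Lambda_n(z)\|_p\le\frac{Cp}{nv}\qquad\text{for }|u|\le u_0+v,\quad 1\le p\le A_1(nv)^\kappa .
\end{equation}

Now let $|u|\le u_0$, $1\le p\le A_1(nv/2)^\kappa$ and $y\ge v$. The points $\zeta_\phi:=u+iy+\frac y2e^{i\phi}$ satisfy $\imag\zeta_\phi\ge y/2$ and $|\re\zeta_\phi|\le u_0+\imag\zeta_\phi$, so \eqref{eq:imag} applies to all of them. Expanding $\Lambda_n$ in a power series about $u+iy$, we find
$$
\Lambda_n'(u+iy)=\frac{2i}{\pi y}\int_0^{2\pi}e^{-i\phi}\imag\Lambda_n(\zeta_\phi)\,d\phi .
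$$
By Minkowski's inequality, $\|\Lambda_n'(u+iy)\|_p\le Cp/(ny^2)$. Since $\Lambda_n(u+iy)\to0$ as $y\to\infty$, it follows that
$$
\|\Lambda_n(u+iv)\|_p\le\int_v^\infty\frac{Cp}{ny^2}\,dy=\frac{Cp}{nv}.
$$
This proves the theorem, with $A_1/2$ in place of $A_1$.
\end{proof}

\section{Proof of the general bound}\label{sec:general}

In this section $N=n$, and we abbreviate $R:=\RR_{nn}$. Let $p_0:=1/\alpha+1/\kappa$. It suffices to prove Theorem~\ref{th:general} for $p\ge p_0$: smaller $p$ are then covered by $\|T\|_p\le\|T\|_{p_0}$, after dividing $A_1$ by $p_0$. By Lemma~\ref{lem:diagonal} of the next section, we can choose $A_1$ so that
\begin{equation}\label{eq:apriori}
\|R\|_{4p}\le C
\end{equation}
in the range of the theorem.

\subsection{Resampling the last row}
Let $\wt\W$ be obtained from $\W$ by replacing the last row and column, including the diagonal entry, by an independent copy. A tilde marks quantities computed from $\wt\W$. The two matrices share $\G$ and $g$. Let $\E_n$ denote the conditional expectation given $\W_{n-1}$, and put
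$$
\mathcal E:=|\ve|+|\wt\ve|+v|\ve'|+v|\wt\ve'|.
$$
Since $f-\wt f=\ve-\wt\ve$, the identities \eqref{eq:schur} give
$$
R-\wt R=(\ve-\wt\ve)R\wt R,\qquad
n(m-\wt m)=f'R-\wt f'\wt R=\wt R\,\big[f'R\,(\ve-\wt\ve)+\ve'-\wt\ve'\big].
$$
As $|f'R|\le1/v$, we obtain
\begin{equation}\label{eq:diff}
|R-\wt R|\le\mathcal E|R\wt R|,\qquad |m-\wt m|\le\frac{\mathcal E|\wt R|}{nv}.
\end{equation}

All remaining quantities will be bounded in terms of
$$
\beta:=|z+2g|+\frac2{nv},\qquad \theta:=\frac\beta{nv},\qquad \tau:=|1+zg+g^2|+\theta,
$$
which depend on $\W_{n-1}$ only. By \eqref{eq:schur}, both $m$ and $\wt m$ lie within $1/(nv)$ of $g$. On this disc the polynomial $w\mapsto1+zw+w^2$ has Lipschitz constant at most $\beta$. Therefore
\begin{equation}\label{eq:tau}
\max(|T|,|\wt T|)\le\tau\le|T|+2\theta,\qquad |T-\wt T|\le\theta\,\mathcal E|\wt R| .
\end{equation}
Moreover, $\imag m\le\beta$ and $v+\imag g\le\beta$.

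Next, $\ve'=Q(\G^2)$, and $v^2\|\G^2\|_{\HS}^2\le\|\G\|_{\HS}^2=n\imag g/v$. Lemma~\ref{lem:forms}(a), applied conditionally on $\W_{n-1}$, shows that
$$
\big(\E_n\mathcal E^{1/\alpha}\big)^{2\alpha}\le C\Big(\frac1n+\frac{\|\G\|_{\HS}^2}{n^2}\Big)=C\,\frac{v+\imag g}{nv}\le C\theta .
$$
Since $2\alpha+2\kappa=1$, H\"older's inequality gives
\begin{equation}\label{eq:cond}
\E_n\mathcal E^2|R\wt R|\le C\theta Y,\qquad\text{where}\quad Y:=1+\big(\E_n|R\wt R|^{1/(2\kappa)}\big)^{2\kappa}.
\end{equation}
By Jensen's inequality and \eqref{eq:apriori}, $\|Y\|_{2p}\le1+\|R\wt R\|_{2p}\le1+\|R\|_{4p}^2\le C$.

\subsection{The moment inequality}
Let $\varphi(w):=\overline w|w|^{p-2}$. By symmetry and \eqref{eq:Z},
$$
\E|T|^p=\E Z_n\varphi(T)=\E(m-g)R\,\varphi(T)-\E\ve R\,\varphi(T).
$$
For the first term, \eqref{eq:schur} gives $|(m-g)R|\le\imag R/(nv)$. Using symmetry once more,
$$
|\E(m-g)R\,\varphi(T)|\le\frac1{nv}\E\big[|T|^{p-1}\imag m\big]\le\E\theta\tau^{p-1}.
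$$
For the second term, note that $\E(\ve\,|\,\wt\W)=0$, and hence $\E\ve\wt R\varphi(\wt T)=0$. Thus
$$
\E\ve R\,\varphi(T)=\E\ve\big[(R-\wt R)\varphi(\wt T)+R\big(\varphi(T)-\varphi(\wt T)\big)\big].
$$
On the disc $|w|\le\tau$ the function $\varphi$ has Lipschitz constant at most $p\tau^{p-2}$. So \eqref{eq:diff}, \eqref{eq:tau} and \eqref{eq:cond} imply
$$
|\E\ve R\,\varphi(T)|\le\E\mathcal E^2|R\wt R|\big(\tau^{p-1}+p\theta\tau^{p-2}\big)\le C\E\theta Y\big(\tau^{p-1}+p\theta\tau^{p-2}\big).
$$
Let $t:=\|T\|_p$, which is finite because $|m|\le1/v$. Adding the two estimates and applying H\"older's inequality, with $\|\theta Y\|_p\le C\|\theta\|_{2p}$, we arrive at
\begin{equation}\label{eq:recursive}
t^p\le C\|\theta\|_{2p}\big(\|\tau\|_p^{p-1}+p\|\theta\|_p\|\tau\|_p^{p-2}\big).
\end{equation}

\subsection{Conclusion}
Suppose that $t>p\|\theta\|_p$. Then $\|\tau\|_p\le(1+2/p)t$ by \eqref{eq:tau}, so the bracket in \eqref{eq:recursive} is at most $2e^2t^{p-1}$, and $t\le C\|\theta\|_{2p}$. Hence in all cases
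$$
t\le Cp\|\theta\|_{2p}=\frac{Cp}{nv}\|\beta\|_{2p}.
$$
The identity $(z+2m)^2=b^2+4T$ gives $\beta\le|z+2m|+4/(nv)\le|b|+2|T|^{1/2}+4/(nv)$. Consequently
$$
t\le\frac{Cp}{nv}\Big(|b|+\sqrt t+\frac1{nv}\Big)\le\frac t2+C\Big(\frac{p|b|}{nv}+\frac{p^2}{(nv)^2}\Big),
$$
and Theorem~\ref{th:general} follows.\qed

\section{Moments of the diagonal resolvent entries}\label{sec:diagonal}

It remains to prove the estimate used in \eqref{eq:apriori}.

\begin{lemma}\label{lem:diagonal}
Let $\CondTwo$ hold. There is $A_1>0$, depending only on $\delta$, $\mu$ and $u_0$, such that
$$
\big\|[(\W-z)^{-1}]_{jj}\big\|_p\le u_0+4
$$
for all $j$, all $|u|\le u_0+v$ and all $1/\alpha\le p\le A_1(nv)^\kappa$.
\end{lemma}

\begin{proof}
Resolvent entries are bounded by $1/v$, so there is nothing to prove for $v\ge1$. We may therefore fix $u$ with $|u|\le u_0+1$. Let $A_1\le1/4$, and define $v_p$ by $p=A_1(nv_p)^\kappa$. For $p\ge1/\alpha$ consider the statement
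$$
S(p):\qquad \big\|[(\W_N-z)^{-1}]_{jj}\big\|_p\le u_0+4\quad\text{for all } v\ge v_p,\ \ n-p\le N\le n,\ \ 1\le j\le N.
$$
It is true as soon as $v_p\ge1$. Hence it suffices to show that $S(4p)$ implies $S(p)$ when $A_1$ is small enough.

Assume $S(4p)$, and let $v_p\le v<1$ and $n-p\le N\le n$. We use the notation of Section~\ref{sec:main}. Observe that
\begin{equation}\label{eq:range}
p\,(nv)^{-\kappa}\le A_1,\qquad nv\ge1,\qquad 4p\le n^\kappa,\qquad N-1\ge n-4p\ge1 .
\end{equation}
Since $v_{4p}=Mv_p$ with $M:=4^{1/\kappa}$, the statement $S(4p)$ and \eqref{eq:descent} give
\begin{equation}\label{eq:crude}
\|\RR_{kk}(u+iy)\|_{4p}\le C,\qquad \|\G_{kk}(u+iy)\|_{4p}\le C\qquad\text{for all $k$ and all }y\ge v,
\end{equation}
with $C=M(u_0+4)$. By \eqref{eq:ward} and \eqref{eq:offdiag}, the rows and the entries of $\G=\G(z)$ then satisfy
$$
\big\||\G_k|\big\|_{4p}\le Cv^{-1/2},\qquad \|\G_{kl}\|_{4p}\le1+C\log(1/v)\le Cv^{-2\kappa}.
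$$
We insert these bounds into Lemma~\ref{lem:forms}(b) with $r=4p$. Together with $|\W_{NN}|\le Dn^{-\kappa}$ and \eqref{eq:range}, this yields
$$
\|\ve\|_{4p}\le C\Big(\frac1{n^\kappa}+\frac p{\sqrt{nv}}+\frac{p^2}{(nv)^{2\kappa}}\Big)\le CA_1 .
$$
Furthermore, by \eqref{eq:schur} and $|m|\le1/v$,
$$
|m-g|\le\frac{n-N}n|m|+\frac1{nv}\le\frac{p+1}{nv}\le2A_1 .
$$
Now \eqref{eq:Z} and \eqref{eq:crude} show that $\|Z_N\|_{2p}\le CA_1$. By symmetry, also $\|T\|_{2p}\le CA_1$ and $\|m\|_{2p}\le C$.

The definitions $T=1+(z+m)m$ and $Z_N=1+(z+m)\RR_{NN}$ give the identity
$$
\RR_{NN}=m+\RR_{NN}T-mZ_N .
$$
Moreover $|m|\le|z|+1+|T|$. This is clear if $|m|\le1$, and otherwise it follows from $m=-z+(T-1)/m$. Since $|z|\le u_0+2$, we conclude that
$$
\|\RR_{NN}\|_p\le u_0+3+\|T\|_p+\|\RR_{NN}\|_{2p}\|T\|_{2p}+\|m\|_{2p}\|Z_N\|_{2p}\le u_0+3+CA_1 .
$$
The constant $C$ does not depend on $A_1$, $p$ or $N$. Taking $A_1\le1/C$ and using symmetry, we obtain $S(p)$.
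\end{proof}

\appendix

\section{Moment inequalities for linear and quadratic forms}

We quote Rosenthal's inequality \cite{Rosenthal} and its second-order version, due to Gin\'e, Lata{\l}a and Zinn. They are the cases of order one and two of \cite[Proposition~2.4]{GLZ}, with maxima bounded by sums. The second one is combined with the decoupling inequality of \cite{dlPMS}, as in \cite[Section~2.5]{GLZ}. Complex coefficients are handled by separating real and imaginary parts.

\begin{theorem}\label{th:GLZ}
Let $\xi_k$ be finitely many i.i.d.\ centred real random variables, let $r>2$, and put $\mu_r:=\E|\xi_1|^r$. There is an absolute constant $K$ such that, for all complex numbers $a_k$,
$$
\E\Big|\sum_ka_k\xi_k\Big|^r\le K^r\Big(r^{r/2}\Big(\E\xi_1^2\sum_k|a_k|^2\Big)^{r/2}+r^r\mu_r\sum_k|a_k|^r\Big).
$$
If in addition $\E\xi_1^2=1$, then for every complex symmetric matrix $\A$,
$$
\E\Big|\sum_{k\ne l}\A_{kl}\xi_k\xi_l\Big|^r\le K^r\Big(r^r\|\A\|_{\HS}^r+r^{3r/2}\mu_r\sum_k|\A_k|^r+r^{2r}\mu_r^2\sum_{k,l}|\A_{kl}|^r\Big).
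$$
\end{theorem}

\begin{lemma}\label{lem:forms}
Let $\CondTwo$ hold, let $x$ and $Q$ be as in Section~\ref{sec:main}, and let $\A$ be a complex symmetric matrix of size $N-1$.

\noindent{\rm(a)} If $\A$ is deterministic, then $\|Q(\A)\|_{1/\alpha}\le C\|\A\|_{\HS}/n$.

\noindent{\rm(b)} If $\A$ is independent of $x$ and $1/\alpha\le r\le n^\kappa$, then
$$
\|Q(\A)\|_r\le C\Big(\frac r{\sqrt n}\max_k\big\||\A_k|\big\|_r+\frac{r^2}{n^{2\kappa}}\max_{k,l}\|\A_{kl}\|_r\Big).
$$
\end{lemma}

\begin{proof}
Let $\mu_r:=\E|X_{11}|^r$. We apply the first inequality of Theorem~\ref{th:GLZ} to $\sum_k\A_{kk}(X_{kN}^2-1)$ and the second to $\sum_{k\ne l}\A_{kl}X_{kN}X_{lN}$. Since $\mu_4\le C$ and $\mu_r^2\le\mu_{2r}$, for deterministic $\A$ and $r>2$ this gives
\begin{equation}\label{eq:forms}
\E|nQ(\A)|^r\le C^r\Big(r^r\|\A\|_{\HS}^r+r^{3r/2}\mu_{2r}^{1/2}\sum_k|\A_k|^r+r^{2r}\mu_{2r}\sum_{k,l}|\A_{kl}|^r\Big).
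\end{equation}
For $r=1/\alpha$ we have $\mu_{2r}=\mu_{4+\delta}\le D$, and both sums are at most $\|\A\|_{\HS}^r$. This proves (a).

For (b), apply \eqref{eq:forms} conditionally on $\A$ and take expectations. By $\CondTwo$ and Jensen's inequality,
$$
\mu_{2r}\le D(Dn^\alpha)^{2r-4-\delta}\le D^{2r}n^{2\alpha r-2},\qquad \E\|\A\|_{\HS}^r\le n^{r/2}\max_k\E|\A_k|^r .
$$
The factors $n^{-1}$ in $\mu_{2r}^{1/2}$ and $n^{-2}$ in $\mu_{2r}$ compensate the numbers of terms in the two sums. Hence
$$
n\|Q(\A)\|_r\le C\big(r\sqrt n+r^{3/2}n^\alpha\big)\max_k\big\||\A_k|\big\|_r+Cr^2n^{2\alpha}\max_{k,l}\|\A_{kl}\|_r .
$$
It remains to note that $\sqrt r\,n^\alpha\le\sqrt n$ and $2\alpha-1=-2\kappa$.
\end{proof}

\section{Auxiliary lemmas}

The facts in this appendix are standard. Inequality \eqref{eq:descent} is the basis of the descent in \cite{CMS}. Throughout, $\HH$ is any real symmetric $N\times N$ matrix and $\RR(z):=(\HH-z)^{-1}$.

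\begin{lemma}\label{lem:schur}
Let $\HH^{(N)}$ be $\HH$ with the last row and column deleted, and let $x$ be the last column of $\HH$ without its diagonal entry. Put $\G:=(\HH^{(N)}-z)^{-1}$ and $f:=z-\HH_{NN}+x^T\G x$. Then \eqref{eq:schur} holds. In particular, deleting one row and the corresponding column changes the trace of the resolvent by at most $1/v$.
\end{lemma}

\begin{proof}
We have $\det(\HH-z)=-f\det(\HH^{(N)}-z)$. Cramer's rule gives $\RR_{NN}=-1/f$, and logarithmic differentiation gives $\Tr\RR-\Tr\G=-f'/f$. Finally,
$$
|f'|=|1+x^T\G^2x|\le1+|\G x|^2=\frac{\imag f}v=\frac{\imag\RR_{NN}}{v|\RR_{NN}|^2}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:resolvent}
For all indices $k,l$ and all $M\ge1$,
\begin{align}
|\RR_k|^2&=\imag\RR_{kk}/v,\label{eq:ward}\\
|\RR_{kk}(u+iv)|&\le M|\RR_{kk}(u+iMv)|,\label{eq:descent}\\
|\RR_{kl}(u+iv)|&\le1+\int_v^1\big(|\RR_{kk}(u+iy)|+|\RR_{ll}(u+iy)|\big)\frac{dy}{2y}\qquad\text{if }v\le1.\label{eq:offdiag}
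\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{eq:ward} is the diagonal of $\RR-\RR^*=2iv\RR\RR^*$. It implies
$$
|\RR_{kl}'|=|(\RR^2)_{kl}|\le|\RR_k||\RR_l|\le\frac{|\RR_{kk}|+|\RR_{ll}|}{2v}.
$$
Integrating from $u+iv$ to $u+i$, where $|\RR_{kl}|\le1$, gives \eqref{eq:offdiag}. For $k=l$ the same inequality shows that $\big|\partial_v\log|\RR_{kk}|\big|\le1/v$, and \eqref{eq:descent} follows.
\end{proof}

\section{Truncation of the entries}\label{app:trunc}

\begin{lemma}\label{lem:trunc}
Let $\Cond$ hold. On an enlarged probability space there is a symmetric matrix $\widehat\X$ satisfying $\CondTwo$ whose Stieltjes transform $\widehat m_n$ obeys
$$
\|m_n(z)-\widehat m_n(z)\|_p\le\frac{Cp}{nv}\qquad\text{for all }v>0,\ p\ge1 .
$$
\end{lemma}

\begin{proof}
For $j\le k$ let $U_{jk}$ be uniform on $[0,1]$ and let $\eta_{jk}=\pm1$ be a symmetric sign, all independent of each other and of $\X$. Consider the events
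$$
B_{jk}:=\{|X_{jk}|>n^\alpha\}\cup\{U_{jk}\le n^{-2}\}.
$$
By Markov's inequality, their common probability $P$ satisfies $n^{-2}\le P\le(1+\mu)n^{-2}$. Let $a$ and $\sigma^2$ be the mean and the variance of $X_{jk}$ conditionally on $B_{jk}$. Define
$$
\widehat X_{jk}:=a+\sigma\eta_{jk}\quad\text{on }B_{jk},\qquad \widehat X_{jk}:=X_{jk}\quad\text{otherwise}.
$$
These variables are i.i.d., with mean zero and unit variance. On $B_{jk}$ we have
$$
|\widehat X_{jk}|\le\big(2\E(X_{jk}^2\,|\,B_{jk})\big)^{1/2}\le\sqrt2\,(\mu/P)^{1/(4+\delta)}.
$$
Therefore $|\widehat X_{jk}|\le Cn^\alpha$ everywhere and $\E|\widehat X_{jk}|^{4+\delta}\le C$, with $C$ depending only on $\delta$ and $\mu$. Thus $\CondTwo$ holds.

Let $\nu$ be the number of events $B_{jk}$ that occur. Then $\E e^\nu\le(1+2P)^{n^2}\le C$, and so $\|\nu\|_p\le Cp$, because $\nu^p\le p^pe^\nu$. The matrices $\X$ and $\widehat\X$ coincide after deleting at most $\nu$ rows and the corresponding columns. By Lemma~\ref{lem:schur}, $|m_n-\widehat m_n|\le2\nu/(nv)$.
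\end{proof}

\end{document}
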